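\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title[Optimal rates for spectral deconvolution]{Optimal rates for the spectral deconvolution of unitarily invariant matrix models}
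\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hermitian matrix $B$ of size $N$ is observed after the addition of a unitarily invariant noise of variance $\sigma^2$. Tarrago proved that the convolution of the spectral distribution of $B$ with the Cauchy distribution of parameter $\eta=2\sqrt2\sigma$ can be estimated with mean squared error $O(N^{-2})$. We determine, for every $\eta>0$, the best rate that can be guaranteed over the noises of variance at most $\sigma^2$. It is $N^{-2}$ when $\eta>\sqrt2\sigma$. It is $N^{-2\alpha(\eta/\sigma)+o(1)}$ in general, where the exponent $\alpha$ is given by elliptic integrals and is smaller than one when $\eta<\sqrt2\sigma$. The upper bound needs no assumption on $B$, and the lower bound holds for a deformed GUE noise of known law. We also prove the upper bound for a multiplicative noise.
\end{abstract}
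\maketitle

\section{Introduction}

Suppose that a large Hermitian matrix $B$ is only seen through $B+UAU^*$ or $A^{1/2}UBU^*A^{1/2}$, where $U$ is a Haar unitary and the spectral distribution of the noise $A$ is close to a known measure $\mu_1$. Spectral deconvolution asks for an estimate of the spectral distribution $\mu_B$. The observed spectrum is close to a free convolution of $\mu_B$ and $\mu_1$, so one has to invert a free convolution from approximate data. This is unstable at fine scales. A natural way to fix the scale is to estimate the convolution $\cC_B[\eta]$ of $\mu_B$ with the Cauchy distribution of parameter $\eta$. The question is then how the error depends on $\eta$ and on the size $N$.

Arizmendi, Tarrago and Vargas \cite{ATV} inverted the subordination equations of the free additive convolution above the height $2\sqrt2\sigma$, where $\sigma^2$ is the variance of $\mu_1$. Tarrago \cite[Theorem 2.8]{Tar} proved that the resulting estimator of $\cC_B[2\sqrt2\sigma]$ has mean squared error $O(N^{-2})$, with a constant involving six moments of $A$ and $B$ (see also \cite{Tar2}; our comparisons refer to \cite{Tar}). He obtained the same rate in the multiplicative case above a more complicated threshold \cite[Theorem 2.9]{Tar}. For a semicircular noise, Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{Mai} lowered the height to $2\sigma$ and asked whether smaller values are possible. Other inversion procedures have been studied for sample covariance matrices \cite{CGKV,Dei}. In particular, Deitmar \cite{Dei} estimates the population Stieltjes transform with error $N^{\eps-1}$ on a data-driven domain.

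We show that the threshold for the rate $N^{-2}$ in the additive case is $\sqrt2\sigma$, and we find the exact exponent of the error below it. The upper bound holds for all $N$ and all $B$, and uses four moments of the noise. The lower bound applies to every estimator. In the multiplicative case we prove the same upper bound with an explicit effective variance. In the numerical example of \cite{Tar}, it lowers the threshold from about $4.1$ to about $1.58$.

Our estimator does not invert the subordination equations. It is a minimum distance estimator, in the spirit of \cite{EK,LW}. The data determine the Stieltjes transform of $\mu_B$ with accuracy $1/N$ on the range of the forward subordination function. Critical points of this function and holes in its range do no harm, by the maximum principle. What remains is a region attached to the real axis, of half-plane capacity at most $\sigma^2$. Such a region has height at most $\sqrt2\sigma$ \cite{LLN}, which explains the threshold. Inside it the accuracy is governed by a harmonic measure, which we minimize by the classical length--area method \cite{Ahl}.

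The probabilistic part of the upper bound starts from the identities of Pastur and Vasilchuk \cite{PV}, as do \cite{Kar,Tar}. For the lower bound we must show that two spectra are almost indistinguishable in total variation. We use the formula for the derivative of the minimum mean squared error in a Gaussian channel (see \cite{GWSV}), combined with unitary invariance. This gives a static form of the smoothing that underlies the homogenization of Dyson Brownian motion \cite{BEYY} and the eigenvector moment flow \cite{BY}.

Our results have some limits. Unlike in \cite{Tar}, the constants are not explicit, and we give no algorithmic guarantee for the estimator. Optimality refers to the worst noise of a given variance, and a particular noise may be easier. We prove no lower bound in the multiplicative case.

Section \ref{sec:statement} contains the models and the results, and Section \ref{sec:tools} the analytic tools. Section \ref{sec:conc} compares the observed spectrum with the free convolution. Section \ref{sec:stab} establishes the stability of the deconvolution and deduces the upper bounds. The lower bound is proved in Section \ref{sec:lower}, and the extremal problem is solved in Appendix \ref{app}.

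\section{Description of the model and statement of the results}\label{sec:statement}

\subsection{Notations}
Let $\CC_y=\{z:\Im z>y\}$ and $\CC^+=\CC_0$. The space $\cH_N$ of Hermitian matrices of size $N$ carries the Hilbert--Schmidt inner product. We write $\tr$ for the normalized trace, $\|X\|$ for the operator norm and $\mu_X$ for the spectral distribution. The matrix $W_s$ is the centered Gaussian vector of $\cH_N$ with covariance $(s/N)\mathrm{Id}$, that is, a GUE matrix of variance $s$.

For a probability measure $\mu$ on $\RR$, set $\mu(\varphi)=\int\varphi(t)\,d\mu(t)$, so that $\mu(t^k)$ is the $k$-th moment. Set also
$$m_\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad \cC_\mu[\eta](x)=\frac1\pi\Im m_\mu(x+i\eta).$$
Thus $\cC_\mu[\eta]$ is the density of the convolution of $\mu$ with the Cauchy distribution of parameter $\eta$. We write $m_X$ and $\cC_X$ when $\mu=\mu_X$. Finally, $\|f\|_{(y)}^2=\int_\RR|f(x+iy)|^2dx$. We use the standard facts
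\begin{equation}\label{eq:hardy}
\|m_\mu\|_{(y)}^2\le\frac\pi y,\qquad
\|\cC_\mu[y]-\cC_\nu[y]\|_{L^2}^2=\frac{\|m_\mu-m_\nu\|_{(y)}^2}{2\pi^2},\qquad
|f(z)|^2\le\frac{\|f\|_{(y)}^2}{4\pi(\Im z-y)}.
\end{equation}
The last one holds for $z\in\CC_y$ and $f$ in the Hardy space $H^2(\CC_y)$.

\subsection{Unitarily invariant model}
Let $A\in\cH_N$ be random, and let $U$ be an independent Haar unitary.

\begin{condition}\label{cond}
A known probability measure $\mu_1$ and a constant $L\ge1$ satisfy the following.
\begin{enumerate}
\item $\mu_1(t^4)\le L$. In the additive case $\mu_1$ is centered. In the multiplicative case it is supported on $[0,\infty)$ and has mean one.
\item $\EE\tr A^4\le L$. With probability at least $1-LN^{-2}$, we have $\tr A^4\le L$ in the additive case and $\|A\|\le L$ in the multiplicative case.
\item For every $C^1$ function $\varphi:\RR\to\CC$,
$$\EE|\mu_A(\varphi)-\mu_1(\varphi)|^2\le LN^{-2}\,\EE\mu_A(|\varphi'|^2).$$
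\end{enumerate}
\end{condition}

The third item is that of \cite[Condition 2.1]{Tar}. The first two are weaker than the bounds on the noise used there. The measure $\mu_1$ may depend on $N$. In each of the two problems below, $\cB$ denotes the set of admissible signals.

\begin{problem}[Additive case]
Estimate $\cC_B[\eta]$ from $H=B+UAU^*$, where $B\in\cB=\cH_N$.
\end{problem}

\begin{problem}[Multiplicative case]
Estimate $\cC_B[\eta]$ from $H=A^{1/2}UBU^*A^{1/2}$, where $A\ge0$ and $B\in\cB=\{B\ge0:\tr B=1,\ \tr B^6\le L\}$.
\end{problem}

\subsection{Deconvolution procedure}
The symbol $\star$ stands for the free convolution $\boxplus$ in the additive case and $\boxtimes$ in the multiplicative case.

\begin{definition}\label{def:est}
For $\delta>0$, the estimator $\hat\mu_\delta$ is the spectral distribution of a matrix of $\cB$, chosen so that
$$\|m_{\hat\mu_\delta\star\mu_1}-m_H\|_{(\delta)}\le\inf_{X\in\cB}\|m_{\mu_X\star\mu_1}-m_H\|_{(\delta)}+\frac1N.$$
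\end{definition}

The criterion is continuous in $X$, by the weak continuity of $\star$ \cite{BV} and Plancherel's formula. Taking the first suitable term of a dense sequence of $\cB$ therefore gives a measurable choice.

\subsection{Concentration bounds}
Let $K(k)=\int_0^{\pi/2}(1-k^2\sin^2\vartheta)^{-1/2}d\vartheta$ and $E(k)=\int_0^{\pi/2}(1-k^2\sin^2\vartheta)^{1/2}d\vartheta$. Set $\alpha(\kappa)=1$ for $\kappa\ge\sqrt2$. For $0<\kappa<\sqrt2$, let $\alpha=\alpha(\kappa)\in(0,1)$ be the solution of
\begin{equation}\label{eq:alpha}
\frac{K(\cos(\pi\alpha/2))}{K(\sin(\pi\alpha/2))}=\frac{K(k')-E(k')}{E(k)},\qquad k=\frac\kappa{\sqrt2},\quad k'=\sqrt{1-k^2}.
\end{equation}
The left side decreases from $\infty$ to $0$, and the right side is positive and tends to $0$ as $k\to1$. Hence $\alpha$ is well defined and continuous on $(0,\infty)$.

\begin{theorem}[Additive case]\label{thm:add}
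Assume Condition \ref{cond}, and let $\sigma>0$ satisfy $\sigma^2\ge\Var(\mu_1)$. For $\eta>2\delta>0$ there is $C=C(L,\eta,\delta)$ such that, for all $N\ge1$ and all $B\in\cH_N$,
\begin{equation}\label{eq:main}
\EE\big\|\cC_{\hat\mu_\delta}[\eta]-\cC_B[\eta]\big\|_{L^2}^2\le C\,N^{-2\alpha((\eta-2\delta)/\sigma)}.
\end{equation}
In particular, the error is at most $CN^{-2}$ when $\eta\ge\sqrt2\sigma+2\delta$.
\end{theorem}

For comparison, a Fourier cut-off applied to the estimator of \cite{Tar} gives the exponent $\kappa/(2\sqrt2)$ at $\eta=\kappa\sigma<2\sqrt2\sigma$. At $\kappa=1$ this is about $0.35$, whereas $\alpha(1)\approx0.96$. As $\kappa\to0$ one has $\alpha(\kappa)\sim\sqrt2e\kappa/\pi$.

In the multiplicative case, set $\sigma_1^2=\Var(\mu_1)$ and $\tilde\sigma_1^2=\mu_1(t^3)-\mu_1(t^2)^2$.

\begin{theorem}[Multiplicative case]\label{thm:mult}
Assume Condition \ref{cond}. For $\eta>2\delta>0$ there is $C=C(L,\eta,\delta)$ such that \eqref{eq:main} holds for all $N\ge1$, all $B\in\cB$ and all $\sigma>0$ with
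$$\sigma^2\ge\tilde\sigma_1^2+\sigma_1^2\Var(\mu_B).$$
\end{theorem}

In the example of \cite{Tar}, $\sigma_1=\tilde\sigma_1=1$ and $\Var(\mu_B)=1/4$, so our threshold is $\sqrt{5/2}$.

\subsection{Optimality in the additive case}

\begin{theorem}\label{thm:lower}
For each $\sigma>0$ there is $L_0$ with the following property. Let $\eta,\eps>0$. For all large $N$ there is a noise $A=A_0+W_s$, with $A_0$ deterministic, which satisfies Condition \ref{cond} with $L=L_0$ and $\Var(\mu_1)\le\sigma^2$, and for which every measurable map $\widehat\cC:\cH_N\to L^2(\RR)$ satisfies
$$\sup_{\tr B=0,\ \|B\|\le\sqrt2\sigma}\EE\big\|\widehat\cC(H)-\cC_B[\eta]\big\|_{L^2}^2\ge N^{-2\alpha(\eta/\sigma)-\eps}.$$
The same statement holds for $A=W_{\sigma^2}$, with $c(\sigma,\eta)N^{-2}$ on the right side and $c(\sigma,\eta)>0$.
\end{theorem}

Consider the minimax risk
$$\mathcal R_N(\eta)=\sup_A\ \inf_{\widehat\cC}\ \sup_{B\in\cH_N}\EE\big\|\widehat\cC(H)-\cC_B[\eta]\big\|^2_{L^2},$$
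where $A$ ranges over the noises satisfying Condition \ref{cond} with $\Var(\mu_1)\le\sigma^2$ and a fixed $L\ge L_0$. The estimator may depend on the whole law of $A$. Theorem \ref{thm:add} with small $\delta$ and Theorem \ref{thm:lower} give the following.

\begin{corollary}
For every $\eta>0$ we have $\mathcal R_N(\eta)=N^{-2\alpha(\eta/\sigma)+o(1)}$. If $\eta>\sqrt2\sigma$, then $\mathcal R_N(\eta)$ is of exact order $N^{-2}$. If $\eta<\sqrt2\sigma$, then $N^2\mathcal R_N(\eta)$ grows like a positive power of $N$.
\end{corollary}

\section{Free convolution and analytic tools}\label{sec:tools}

In Sections \ref{sec:tools}--\ref{sec:stab} we fix $\delta>0$ and work at points $z\in\CC_\delta$, with $y=\Im z$. The positive constants $c,C$ depend only on $L$, $\delta$ and $\eta$.

\subsection{Analytic transforms and subordination}
Set $F_\mu=-1/m_\mu$, $h_\mu(z)=F_\mu(z)-z$ and $\tilde m_\mu(z)=1+zm_\mu(z)=-h_\mu(z)m_\mu(z)$. If $\mu$ has finite variance, then \cite[Lemma 3.20]{MS}
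\begin{equation}\label{eq:h}
|h_\mu(z)+\mu(t)|\le\Var(\mu)/\Im z.
\end{equation}
Let $\mu=\mu_B$ with $B\in\cB$, and let $\sigma$ be as in Theorem \ref{thm:add} or \ref{thm:mult}. The subordination theorem \cite{BB} provides analytic functions $u,v$ on $\CC^+$, with $\Im u(z)\ge\Im z$ and $\Im v(z)\ge\Im z$, such that, writing
$$w=h_{\mu_1}(v),\qquad m_0=m_{\mu_1}(v),$$
we have in the two cases respectively
\begin{align}
&m_{\mu\boxplus\mu_1}(z)=m_\mu(u)=m_0, && u=z+w,\label{eq:subadd}\\
&\tilde m_{\mu\boxtimes\mu_1}(z)=\tilde m_\mu(u)=\tilde m_{\mu_1}(v)=-wm_0, && u=-z/w,\quad v=-z/h_\mu(u).\label{eq:submult}
\end{align}

\begin{lemma}\label{lem:basic}
We have $|w|\le C$, and also $|w|\ge c$ in the multiplicative case. With $u_0=0$ in the additive case and $u_0=-\sigma_1^2$ in the multiplicative case,
\begin{equation}\label{eq:u}
|u-z-u_0|\le\sigma^2/y+C/y^2.
\end{equation}
The function $q(t)=\dfrac1{m_0(t-v)}-1$ satisfies
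\begin{equation}\label{eq:q}
\mu_1(q)=0,\quad q=-m_0(1+q)(t+w),\quad |q|\le\frac{C(1+|t|)}y,\quad |q|\le C|m_0|(1+t^2).
\end{equation}
\end{lemma}

\begin{proof}
The bound $|w|\le C$ and the additive case of \eqref{eq:u} follow from \eqref{eq:h}. In the multiplicative case, the probability measure $\tilde\mu_1=t\,d\mu_1(t)$ has mean $1+\sigma_1^2$, variance $\tilde\sigma_1^2$ and Stieltjes transform $\tilde m_{\mu_1}$. Since $v+w=-1/m_0$, we have $1+F_{\tilde\mu_1}(v)=-v/w$. Hence
$$-\frac1w=1+\frac{1+h_{\tilde\mu_1}(v)}v,\qquad u=z-h_\mu(u)\big(1+h_{\tilde\mu_1}(v)\big).$$
Applying \eqref{eq:h} to $\mu$ and $\tilde\mu_1$ gives $|w|\ge c$ and \eqref{eq:u}.

Finally, $\mu_1(q)=0$ by the definition of $m_0$, and $q=-(t+w)/(t-v)$. This gives the second and third relations of \eqref{eq:q}, which imply the fourth.
\end{proof}

\subsection{Inequalities for analytic functions}
The first inequality lets us divide by a function that may vanish.

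\begin{lemma}\label{lem:div}
Let $S$ and $\phi$ be analytic on $\CC_\delta$, with $|S(z)-1|\le C_0/\Im z$. There is $C_1=C_1(C_0,\delta)$ such that, for $\Im z\ge2\delta$,
$$|\phi(z)|^2\le C_1\iint_{|z'-z|<\delta/2}|S\phi|^2 .$$
\end{lemma}

\begin{proof}
We claim that $|S|\ge c_1(C_0,\delta)>0$ on some circle of center $z$ and radius at most $\delta/4$. This is clear if $\Im z\ge2C_0+\delta$. Otherwise, after a translation, $z$ lies in a fixed compact segment of the imaginary axis. If the claim failed, Montel's theorem would give a limit function $S$ with a zero on every small circle around some point. This function would vanish identically, contradicting $|S-1|\le C_0/\Im z$. By the maximum principle, $|\phi(z)|$ is at most $c_1^{-1}$ times the maximum of $|S\phi|$ on the circle. The mean value inequality on discs of radius $\delta/4$ concludes the proof.
\end{proof}

The second inequality is the source of the exponent $\alpha$. The proposition after it describes the extremal case. Both are proved in Appendix \ref{app}.

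\begin{theorem}\label{thm:two}
Let $\omega:\CC^+\to\CC^+$ be analytic, with $\omega(iy)=iy+O(1)$ and $\Im\omega(iy)\le y+\sigma^2/y+O(y^{-2})$ as $y\to\infty$. Let $g$ be analytic near $\CC^+\cup\RR$ and tend to $0$ at infinity in this set. Then, for $x\in\RR$ and $\eta>0$,
$$|g(x+i\eta)|\le\Big(\sup_{\CC^+}|g\circ\omega|\Big)^{\alpha(\eta/\sigma)}\Big(\sup_{\CC^+}|g|\Big)^{1-\alpha(\eta/\sigma)}.$$
\end{theorem}

\begin{proposition}\label{prop:extremal}
Let $0<\eta<\sqrt2\sigma$. There are a symmetric probability measure $\nu_0$ of variance $\sigma^2$ and a Jordan domain $\Omega\ni i\eta$, symmetric in both axes, with the following properties.
\begin{enumerate}
\item The support of $\nu_0$ is an interval $[-e_0,e_0]$ with $e_0\le3\sigma$, and $\int(t-x)^{-2}d\nu_0(t)=\infty$ for $|x|\le e_0$.
\item $\Omega\cap\RR=(-a,a)$ with $a<\sqrt2\sigma$. The set $F_{\nu_0}(\CC^+)$ does not meet $\Omega$, and $F_{\nu_0}(x)>a$ for $x>e_0$.
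\item The harmonic measure of $\partial\Omega\cap\CC^+$ in $\Omega\cap\CC^+$, seen from $i\eta$, is $\alpha(\eta/\sigma)$.
\end{enumerate}
\end{proposition}

\section{Bounds on the matrix subordination}\label{sec:conc}

\begin{proposition}\label{prop:conc}
In both cases, $\EE\|m_H-m_{\mu_B\star\mu_1}\|_{(2\delta)}^2\le CN^{-2}$ for all $B\in\cB$.
\end{proposition}

Until the last step of the proof, $A$ is fixed in the event of Condition \ref{cond}(2) and $\EE$ is the expectation over $U$. In particular $\|A\|\le CN^{1/4}$. We write $\tilde T=UTU^*$ and $|T|_2=(\EE\tr T^*T)^{1/2}$. In the multiplicative case we may take $H=B^{1/2}\tilde AB^{1/2}$, which does not change the law of the spectrum. Define, in the additive and the multiplicative case respectively,
\begin{align*}
G&=(H-z)^{-1}, & P&=(B-u)^{-1}, & \varrho&=\tr|B-z|^{-2},\\
G&=B^{1/2}(H-z)^{-1}B^{1/2}, & P&=-w^{-1}B(B-u)^{-1}, & \varrho&=|z|^{-2}.
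\end{align*}
In both cases, \eqref{eq:subadd}, \eqref{eq:submult} and a direct computation give
\begin{equation}\label{eq:common}
dG=-G\,(d\tilde A)\,G,\qquad P(\tilde A+w)G=P-G,\qquad\tr P=m_0,\qquad\int_\RR\varrho(x+iy)\,dx=\frac\pi y .
\end{equation}
Set $m=\tr G$, $f=\tr(\tilde AG)$, $\bar m=\EE m$ and $\bar f=\EE f$. Bars on these letters always denote expectations.

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
For all deterministic matrices $T,T_1,T_2$:
\begin{enumerate}
\item[(a)] $|P|_2+|G|_2\le C\sqrt\varrho$;
\item[(b)] $|\bar m|\ge cy\varrho$;
\item[(c)] $|\EE\tr(\tilde TG)|\le C|T|_2|\bar m|$;
\item[(d)] $\Var\tr(T_1\tilde T_2G)\le C\|T_1\|^2\|T_2\|^2\varrho N^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $U\mapsto e^{sX}U$, the derivative of $\tr(T_1\tilde T_2G)$ at $s=0$ is $\tr(XQ)$, where
$$Q=[\tilde T_2,GT_1]-[\tilde A,GT_1\tilde T_2G].$$
The Laplacian of the unitary group has spectral gap $N$ (see \cite[Appendix C]{Tar}), so the variance in (d) is at most $|Q|_2^2/N^2$. For (d) it is thus enough to show that $|Q|_2\le C\|T_1\|\|T_2\|\sqrt\varrho$.

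\emph{Additive case.} Let $R=(B-z)^{-1}$. Since $|u-z|\le C$, we have $|P|\le C|R|$. Averaging over $U$ gives $|\tilde TR|_2=|R\tilde T|_2=|T|_2\sqrt\varrho$. Therefore
$$|\tilde AR\tilde A|_2^2=\EE\tr(\tilde A^2R\tilde A^2R^*)\le|\tilde A^2R|_2\,|\tilde A^2R^*|_2=\varrho\tr A^4.$$
From $G=R-G\tilde AR$ and $\|G\|\le1/y$ we obtain $|G|_2+|G\tilde A|_2\le C\sqrt\varrho$. Moreover $|\tilde AG|_2=|G\tilde A|_2$, because $G$ is normal. This proves (a) and (d).

Let $e$ be a unit eigenvector of $B$ with eigenvalue $b$. Since $\langle Ge,(H-z)^*e\rangle=1$,
$$\EE\|Ge\|^2\ge\big(\EE\|(H-z)^*e\|^2\big)^{-1}\ge(|b-z|+|A|_2)^{-2}\ge c|b-z|^{-2}.$$
Averaging over an eigenbasis gives $\Im\bar m=y|G|_2^2\ge cy\varrho$, which is (b). Finally,
$$|\EE\tr(\tilde TG)-\tr T\tr R|=|\EE\tr(\tilde TR\tilde AG)|\le C|T|_2\,\varrho\le C|T|_2|\bar m|.$$
The choice $T=1$ shows that $|\tr R|\le C|\bar m|$, and (c) follows.

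\emph{Multiplicative case.} For $t\ge0$ we have
\begin{equation}\label{eq:res}
|t-u|^{-1}\le(1+t/y)/|u|.
\end{equation}
Thus $|P|\le B(1+B/y)/|z|$. Let $\|X\|_p=(\tr|X|^p)^{1/p}$. H\"older's inequality gives $\|G\|_6\le\|B\|_6/y\le C$, and then the identity $zG=-B+B\tilde AG$ gives $\|G\|_3\le C/|z|$. This proves (a). It also proves (d), because $\|GTG\|_2\le\|T\|\|G\|_3\|G\|_6$ and $\|A\|\le L$.

The function $\bar m$ is the Stieltjes transform of a probability measure with second moment $\EE\tr(BH^2)\le L^2\tr B^3$. By \eqref{eq:h}, $|\bar m|\ge c/|z|$. This implies (b) and, together with (a), it implies (c).
\end{proof}

\subsection{A linear system for the bias}
Introduce the two errors $d_1=\bar m-m_0$ and $d_2=\bar f+w\bar m$. Let $\tilde q=q(\tilde A)$ and $\Theta=\big((m-\bar m)\tilde A-(f-\bar f)\big)G$, and set
$$\beta=\EE\tr(PG),\qquad\gamma=\EE\tr(\tilde qG),\qquad\epsilon_1=\EE\tr(P\Theta),\qquad\epsilon_2=\EE\tr(\tilde q\Theta).$$

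\begin{lemma}\label{lem:system}
We have
$$\bar m\,d_1+\beta\,d_2=\epsilon_1,\qquad\frac\gamma{m_0}\,d_1+(\bar m+\gamma)\,d_2=\epsilon_2-\bar m\,\mu_A(q).$$
\end{lemma}

\begin{proof}
Let $G'=U^*GU$. The left and right invariance of the Haar measure give, for every matrix $X$,
$$\EE\,G[X,\tilde A]G=0,\qquad\EE\big([X,G']+G'[X,A]G'\big)=0.$$
Take for $X$ the matrix unit $e_{ij}$, multiply on the left by $e_{ji}$, and sum over $i,j$. This yields
\begin{equation}\label{eq:SD}
\EE\big[(m\tilde A-f)G\big]=0,\qquad\EE\big[(mA-f+1)G'\big]=\bar m.
\end{equation}
Note that $(m\tilde A-f)G=\big(\bar m(\tilde A+w)-d_2\big)G+\Theta$ and that $\EE\tr\Theta=0$.

Multiply the first identity of \eqref{eq:SD} by $P$ and take the trace. By \eqref{eq:common} we get $\bar m(m_0-\bar m)-d_2\beta+\epsilon_1=0$. Multiply the second by $1+q(A)$ and take the trace. By \eqref{eq:q} we get
$$-\bar m\gamma/m_0-d_2(\bar m+\gamma)+\epsilon_2+\bar m+\gamma=\bar m\big(1+\mu_A(q)\big).$$
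These are the two stated equations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
The determinant of the system is $\bar m^2S$, where
$$S=1+\frac\gamma{\bar m}-\frac{\beta\gamma}{m_0\bar m^2}.$$
By Lemma \ref{lem:apriori} and \eqref{eq:q}, we have $|\beta|\le C\varrho\le C|\bar m|/y$ and $|\gamma|\le C|m_0||\bar m|$. Since $|m_0|\le1/y$, the analytic function $S$ satisfies $|S-1|\le C/y$.

We also have $|m_0|\le|P|_2\le C\sqrt\varrho$. Hence $\|P\|\le\sqrt N|P|_2$ and $\|q(A)\|\le C|m_0|(1+\|A\|^2)$ are both at most $C\sqrt{N\varrho}$. Each $\epsilon_i$ is a difference of two covariances, so Lemma \ref{lem:apriori}(d) gives
$$|\epsilon_1|+|\epsilon_2|\le C\sqrt{N\varrho}\,\|A\|\,\varrho N^{-2}\le C\varrho^{3/2}/N.$$
By Cramer's rule and Lemma \ref{lem:apriori}(b),
\begin{equation}\label{eq:cramer}
|Sd_1|+|Sd_2|\le C\big(\sqrt\varrho/N+|\mu_A(q)|\big).
\end{equation}
The bias $d=\EE m_H-m_{\mu_B\star\mu_1}$ equals $d_1$ in the additive case. In the multiplicative case $f=\tilde m_H$, so that $d=(d_2-wd_1)/z$. In both cases $|Sd|$ satisfies the bound \eqref{eq:cramer}. Moreover $\Var m_H\le C\varrho N^{-2}$ by Lemma \ref{lem:apriori}(d). We apply Lemma \ref{lem:div} to $d$ and integrate along the line $\Im z=2\delta$, which gives
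$$\EE\|m_H-m_{\mu_B\star\mu_1}\|_{(2\delta)}^2\le\frac C{N^2}+C\iint_{|\Im z-2\delta|<\delta/2}|\mu_A(q)|^2.$$

We now average over $A$. The function $q$ does not depend on $A$. It satisfies $\mu_1(q)=0$ and $|q'|=|m_0||1+q|^2\le C\sqrt\varrho\,(1+t^2)$. Condition \ref{cond} therefore bounds the mean of $|\mu_A(q)|^2$ by $C\varrho N^{-2}$, whose integral over the strip is at most $CN^{-2}$. The excluded event has probability at most $LN^{-2}$, and on it we use the first bound of \eqref{eq:hardy}.
\end{proof}

\section{Stability results for the deconvolution}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $\mu=\mu_B$ and $\hat\mu$ be spectral distributions of matrices of $\cB$, and let $\sigma$ be as in Theorem \ref{thm:add} or \ref{thm:mult}. For $\eta>2\delta$,
$$\|m_{\hat\mu}-m_\mu\|_{(\eta)}\le C\,\|m_{\hat\mu\star\mu_1}-m_{\mu\star\mu_1}\|_{(\delta)}^{\alpha((\eta-2\delta)/\sigma)}.$$
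\end{proposition}

Set $\Delta=m_{\hat\mu}-m_\mu$ and $\psi=m_{\hat\mu\star\mu_1}-m_{\mu\star\mu_1}$. We put a hat on the objects of Section \ref{sec:tools} associated with $\hat\mu$.

\subsection{Pointwise estimate}

\begin{lemma}\label{lem:point}
For $\Im z\ge2\delta$ we have $|\Delta(u(z))|\le C\sup_{|z'-z|<\delta/2}|\psi(z')|$.
\end{lemma}

\begin{proof}
The resolvent identity gives
\begin{align*}
m_{\mu_1}(\hat v)-m_{\mu_1}(v)&=(\hat v-v)\,m_0\hat m_0\,\mu_1\big((1+q)(1+\hat q)\big),\\
\tilde m_{\mu_1}(\hat v)-\tilde m_{\mu_1}(v)&=(\hat v-v)\,m_0\hat m_0\,\mu_1\big(t(1+q)(1+\hat q)\big).
\end{align*}
Let $S$ be the last factor of the first line in the additive case, and of the second line in the multiplicative case. By \eqref{eq:q}, $|S-1|\le C/y$. Since $w=-1/m_0-v$, the first line also gives $\hat w-w=(\hat v-v)\mu_1(q\hat q)$, and $|\mu_1(q\hat q)|\le C|m_0\hat m_0|$ by \eqref{eq:q}. Hence $|S(\hat w-w)|$ is at most $C|\psi|$ in the additive case and $C|z\psi|$ in the multiplicative case.

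In the additive case,
$$|\Delta(u)-\psi|=|m_{\hat\mu}(u)-m_{\hat\mu}(\hat u)|\le|\hat w-w|/y^2.$$
In the multiplicative case, by \eqref{eq:res} and Lemma \ref{lem:basic}, we have $|u|\ge c|z|$ and
$$|u\Delta(u)-z\psi|=|\tilde m_{\hat\mu}(u)-\tilde m_{\hat\mu}(\hat u)|\le C|u-\hat u|/|u|\le C|\hat w-w|.$$
In both cases $|S\,\Delta(u)|\le C|\psi|$ on $\CC_\delta$, and Lemma \ref{lem:div} applies.
\end{proof}

\subsection{$L^2$-estimates}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
For $\phi=\Delta$ or $\phi=\psi$, and $x\in\RR$, set
$$\phi^*(x)=\sup_{\Im z\ge3\delta/2}\frac{|\phi(z)|}{|z-x+i|}.$$
Apply the last inequality of \eqref{eq:hardy} to $\phi(z)/(z-x+i)$ and integrate in $x$. This gives $\|\phi^*\|_{L^2}\le C\|\phi\|_{(\delta)}$.

Now set
$$\omega(z)=u(z+2i\delta)-2i\delta,\qquad g(z)=\frac{\Delta(z+2i\delta)}{z+2i\delta-x+i}.$$
By \eqref{eq:u}, these functions satisfy the hypotheses of Theorem \ref{thm:two}. We have $\sup|g|\le\Delta^*(x)$. Lemma \ref{lem:point} and the bound $|u-z|\le C$ give $\sup|g\circ\omega|\le C\psi^*(x)$. Thus, with $\alpha=\alpha((\eta-2\delta)/\sigma)$,
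$$|\Delta(x+i\eta)|\le C\,\psi^*(x)^\alpha\Delta^*(x)^{1-\alpha}.$$
H\"older's inequality yields $\|\Delta\|_{(\eta)}\le C\|\psi\|_{(\delta)}^\alpha\|\Delta\|_{(\delta)}^{1-\alpha}$, and $\|\Delta\|_{(\delta)}\le C$ by \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:add} and \ref{thm:mult}]
Take $\hat\mu=\hat\mu_\delta$. By Definition \ref{def:est},
$$\|\psi\|_{(\delta)}\le2\|m_H-m_{\mu_B\star\mu_1}\|_{(\delta)}+1/N.$$
Proposition \ref{prop:conc}, applied with $\delta/2$, gives $\EE\|\psi\|_{(\delta)}^2\le CN^{-2}$. Proposition \ref{prop:stab}, Jensen's inequality and \eqref{eq:hardy} then give \eqref{eq:main}.
\end{proof}

\section{Lower bound in the additive case}\label{sec:lower}

Fix $\eta<\sqrt2\sigma$, write $\alpha=\alpha(\eta/\sigma)$, and let $0<\eps<(1-\alpha)/4$. In this section $N$ is large and the constants may depend on $\sigma,\eta,\eps$. The notation $\tO$ hides such constants and fixed powers of $\log N$.

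\subsection{The noise and the signals}
Choose $\sigma_0<\sigma$ and $\eta'\in(\eta,\sqrt2\sigma_0)$ with $\alpha(\eta'/\sigma_0)<\alpha+\eps$. Let $\nu_0,\Omega,e_0,a$ be given by Proposition \ref{prop:extremal} for $(\sigma_0,\eta')$. Let $A_0$ be the diagonal matrix of the quantiles of $\nu_0$ of orders $(j-\frac12)/N$, and set
$$\tau=(\sigma^2-\sigma_0^2)/4,\qquad A=A_0+W_{3\tau},\qquad\mu_1=\EE\mu_A.$$
The measure $\mu_1$ is centered, with variance $\sigma_0^2+3\tau+o(1)\le\sigma^2$. Condition \ref{cond}(3), with constant $3\tau$, is the Gaussian Poincar\'e inequality. The other two items follow from $\|A_0\|\le3\sigma$ and the usual tail bound on the norm of a GUE matrix. So Condition \ref{cond} holds with a constant $L_0(\sigma)$. The same argument applies to $A=W_{\sigma^2}$.

Let $\Gamma$ be the conformal map of $\Omega$ onto the unit disc with $\Gamma(0)=0$ and $\Gamma'(0)>0$. For $0<p\le1$, the odd function
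$$\chi=\frac2\pi\log\frac{p+\Gamma}{p-\Gamma}$$
maps $\Omega'=\{|\Gamma|<p\}$ conformally onto the strip $|\Im\chi|<1$, and it is real on $\Omega'\cap\RR=(-b,b)$. For $p=1$, $\Im\chi(i\eta')$ is the harmonic measure $\alpha(\eta'/\sigma_0)$. We fix $p<1$ so that $i\eta'\in\Omega'$ and $\Im\chi(i\eta')<\alpha+\eps$. Then $b<a$, and the closure of $\Omega'$ lies in $\Omega$. Define
$$n(x)=(b^2-x^2)^2\sin\big(\chi(x)\log N\big),\qquad J(u)=\int_{-b}^b\frac{n(x)}{x-u}\,dx.$$
On $(-b,b)$, the function $n$ is bounded and $n',n''$ are $\tO(1)$.

Write the sine as $(N^{i\chi}-N^{-i\chi})/2i$. Move the contour to the upper half of $\partial\Omega'$ for the first term and to the lower half for the second. The two exponentials have modulus $1/N$ there. Uniformly for $u$ at a fixed positive distance from $\partial\Omega'$, we obtain
\begin{equation}\label{eq:J}
J(u)=O(1/N)\quad(u\notin\Omega'),\qquad J(u)=\pi(b^2-u^2)^2N^{i\chi(u)}+O(1/N)\quad(u\in\Omega'\cap\CC^+).
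\end{equation}
In particular, by Cauchy's estimate, $|J'(i\eta')|\ge N^{-\alpha-\eps}$.

Let $\ell=\lfloor N^{1-\eps}\rfloor$ and $\theta_0=N^{-\eps}$. Cut $[-b,b]$ into $\ell$ equal intervals with midpoints $t_1,\dots,t_\ell$. For $0\le\theta\le\theta_0$, let $b_j(\theta)$ be the solution of $x+\theta n(x)=t_j$, and set
$$B_\theta=\mathrm{diag}\big(b_1(\theta),\dots,b_\ell(\theta),0,\dots,0\big).$$
This matrix has norm at most $b$, and it is traceless because $n$ is odd. Its derivative $\dot B_\theta$ in $\theta$ has entries $-n(b_j)/(1+\theta n'(b_j))$, so its norm is bounded.

\begin{lemma}\label{lem:signal}
We have $\|\cC_{B_{\theta_0}}[\eta]-\cC_{B_0}[\eta]\|_{L^2}\ge cN^{-\alpha-3\eps}$. Moreover $\tr\big(\dot B_\theta(B_\theta-u)^{-1}\big)=\tO(1/N)$, uniformly in $\theta$ and in $u$ at a fixed positive distance from $\Omega'$.
\end{lemma}

\begin{proof}
For a Lipschitz function $\varphi$, comparison with a Riemann sum gives
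$$\frac1N\sum_{j=1}^\ell\varphi(b_j(\theta))=\frac\ell{2bN}\int_{-b}^b\varphi\,(1+\theta n')\,dx+O\big(\|\varphi'\|_\infty/N\big).$$
Taking $\varphi=-n/((1+\theta n')(x-u))$ and using \eqref{eq:J} proves the second claim. Taking $\varphi=1/(x-i\eta')$ and integrating by parts gives
$$m_{B_{\theta_0}}(i\eta')-m_{B_0}(i\eta')=\frac{\ell\theta_0}{2bN}J'(i\eta')+O(1/N).$$
This has modulus at least $cN^{-\alpha-3\eps}$. Since $\eta'>\eta$, the first claim follows from \eqref{eq:hardy}.
\end{proof}

\subsection{The spectrum at intermediate times}
Let $s\in[\tau,2\tau]$, let $\nu_s$ be the free convolution of $\nu_0$ with the semicircular law of variance $s$, and set $\Phi_s(\zeta)=\zeta-sm_{\nu_0}(\zeta)$. By \cite{Bia}, $\Phi_s$ maps $\{\zeta\in\CC^+:\Im\Phi_s(\zeta)>0\}$ bijectively onto $\CC^+$, and on this set
\begin{equation}\label{eq:biane}
m_{\nu_s}(\Phi_s(\zeta))=m_{\nu_0}(\zeta).
\end{equation}
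In particular $F_{\nu_s}(\CC^+)$ does not meet $\Omega$. The function $\Phi_s$ is strictly convex on $(e_0,\infty)$. By Proposition \ref{prop:extremal}(1), it attains its minimum $e_s$ at a point $\zeta_s>e_0$, which increases with $s$. Fix $\zeta_*\in(e_0,\zeta_\tau)$, and set
$$H_s=B_\theta+UA_0U^*+W_s,\qquad r=(\log N)^{-3}.$$

\begin{lemma}\label{lem:spec}
Uniformly in $s\in[\tau,2\tau]$, in $\theta\in[0,\theta_0]$ and in $z=x+ir$ with $|x|\le e_s$:
\begin{enumerate}
\item[(a)] $\Im m_{H_s}(z)\ge c\sqrt r$ with probability $1-\tO(N^{-2})$;
\item[(b)] $\|H_s\|\le e_s+r$ with probability $1-O(N^{-2})$;
\item[(c)] $\EE\big|\tr\big(\dot B_\theta(H_s-z)^{-1}\big)\big|^2=\tO(N^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=(H_s-z)^{-1}$. The Gaussian and unitary Poincar\'e inequalities give, for deterministic $T$,
\begin{equation}\label{eq:var}
\Var\tr(TG)=\tO(\|T\|^2N^{-2}).
\end{equation}

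(a) We first show that $\Im m_{\nu_s}(z)\ge c\sqrt r$. Write $z=\Phi_s(\zeta)$ with $\zeta=x'+iy'\in\CC^+$, and let $I(\zeta)=\int|t-\zeta|^{-2}d\nu_0(t)$. Then $s\Im m_{\nu_s}(z)=y'-r$ and $r=y'(1-sI(\zeta))$. Thus $sI(\zeta)<1$, and $|\zeta-z|\le\sqrt s$. It suffices to prove that $y'\ge c\sqrt r$.

Since $\tau I>1$ on $[-\zeta_*,\zeta_*]$, lower semicontinuity of $I$ gives $y'\ge c$ when $|x'|\le\zeta_*$. Otherwise we may assume $x'>\zeta_*$. Taylor's formula then gives
$$x=\Phi_s(x')+O(y'^2),\qquad r=y'\Phi_s'(x')+O(y'^3).$$
As $x\le e_s$, the first relation and strict convexity give $x'-\zeta_s=O(y')$. The second then gives $r=O(y'^2)$, as required.

Next let $m_1=\EE m_{A_0+W_s}(z)$. Gaussian integration by parts and the Poincar\'e inequality give $m_1=m_{A_0}(z+sm_1)+\tO(1/N)$. We may replace $m_{A_0}$ by $m_{\nu_0}$ here, so $\Phi_s(z+sm_1)=z+\tO(1/N)$. By \eqref{eq:biane}, $m_1=m_{\nu_s}(z)+\tO(1/N)$. Since $B_\theta$ has rank at most $\ell$, interlacing yields
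\begin{equation}\label{eq:mean}
\EE m_{H_s}(z)=m_{\nu_s}(z)+\tO(N^{-\eps}).
\end{equation}
Claim (a) now follows from \eqref{eq:var} and Chebyshev's inequality.

(b) Let $X=B_\theta+UA_0U^*$, and let $\Pi$ be the projection on the first $\ell$ coordinates. Since $B_\theta\le b\Pi$, we have $X\le\zeta_*$ as soon as
$$\|\Pi U(\zeta_*-A_0)^{-1}U^*\Pi\|\le1/b.$$
On a unit vector of the range of $\Pi$, the corresponding quadratic form has mean $\tr(\zeta_*-A_0)^{-1}$. This tends to $1/F_{\nu_0}(\zeta_*)<1/b$. Concentration on the sphere and a net of cardinality $e^{O(\ell)}$ show that the displayed bound holds with probability at least $1-e^{-cN}$. On this event, interlacing gives $m_X(\zeta_s)=m_{\nu_0}(\zeta_s)+O(N^{-\eps})$.

We now use a classical Gaussian comparison, conditionally on $X$. Let $g$ be a standard Gaussian vector of $\RR^{2N}=\CC^N$. For unit vectors $e,e'$ we have
$$\EE(e^*W_se-e'^*W_se')^2=\frac{2s}N\big(1-|\langle e,e'\rangle|^2\big)\le\frac{2s}N\|e-e'\|^2.$$
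By the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}, of two Gaussian processes with equal means, the one with larger increments has the larger expected maximum. Completing the square, we get
$$\EE\lambda_{\max}(X+W_s)\le\EE\max_{\|e\|=1}\Big(\zeta_s-e^*(\zeta_s-X)e+\sqrt{2s/N}\,\Re\langle g,e\rangle\Big)\le\zeta_s-sm_X(\zeta_s).$$
The right side is $e_s+O(N^{-\eps})$. By Gaussian concentration, $\lambda_{\max}(H_s)\le e_s+r$ with probability at least $1-e^{-cNr^2}$. The smallest eigenvalue is handled in the same way.

(c) The matrix $\tilde A=UA_0U^*+W_s$ is unitarily invariant, so the first identity of \eqref{eq:SD} holds, with $m=\tr G$ and $f=\tr(\tilde AG)$. We have $\tilde AG=1-(B_\theta-z)G$. By \eqref{eq:var}, replacing $m$ and $f$ by their means in that identity costs $\tO(1/N)$ in operator norm. Since $|\bar m|\ge c\sqrt r$, we obtain
$$(B_\theta-u)\,\EE G=1+\tO(1/N),\qquad u=z-\frac{\bar f}{\bar m}=-\frac{1-\EE\tr(B_\theta G)}{\bar m}.$$
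Here $\tr(B_\theta G)=\tO(N^{-\eps})$, so \eqref{eq:mean} gives $u=F_{\nu_s}(z)+o(1)$. Since $F_{\nu_s}(z)\notin\Omega$, the point $u$ is at a fixed positive distance from $\Omega'$. Lemma \ref{lem:signal} gives $\EE\tr(\dot B_\theta G)=\tO(1/N)$, and \eqref{eq:var} concludes the proof.
\end{proof}

\subsection{Total variation estimate}
Let $V$ be a further independent Haar unitary. Let $\mathbb P_\theta$ be the law of the observation $H$ when the signal is $VB_\theta V^*$.

\begin{proposition}\label{prop:tv}
The total variation distance between $\mathbb P_0$ and $\mathbb P_{\theta_0}$ is $\tO(N^{-\eps})$.
\end{proposition}

\begin{proof}
Fix $\theta$, and set
$$X=VB_\theta V^*+UA_0U^*,\qquad Y=V\dot B_\theta V^*,\qquad X_s=X+W_s.$$
The law of $X_{3\tau}$ is $\mathbb P_\theta$, and $(X_s,Y)$ has the law of $(VH_sV^*,V\dot B_\theta V^*)$. Let $p_s$ be the density of $X_s$, and define
$$\Xi_s(M)=\EE[Y\mid X_s=M],\qquad \mathcal A(s)=\EE\tr\Xi_s(X_s)^2.$$

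\emph{Step 1: decay of $\mathcal A$.} Both $p_s$ and $p_s\Xi_s$ solve the heat equation $\partial_s=\frac1{2N}\nabla^2$ on $\cH_N$. Since $X$ and $Y$ are bounded, $\Xi_s$ is smooth and bounded with bounded derivatives, and $p_s$ has Gaussian decay. Integration by parts gives
\begin{equation}\label{eq:dissip}
\mathcal A'(s)=-N^{-2}\,\EE\|d\Xi_s(X_s)\|_{HS}^2,
\end{equation}
where the differential $d\Xi_s(M)$ is viewed as a linear map of $\cH_N$.

The map $\Xi_s$ commutes with unitary conjugation. So if $M=\mathrm{diag}(\lambda_i)$ has simple spectrum, then $\Xi_s(M)=\mathrm{diag}(\xi_i)$ is diagonal, and $d\Xi_s(M)([T,M])=[T,\Xi_s(M)]$ for all anti-Hermitian $T$. It follows that $d\Xi_s(M)$ acts as the scalar $(\xi_i-\xi_j)/(\lambda_i-\lambda_j)$ on the plane of Hermitian matrices supported on the entries $(i,j)$ and $(j,i)$. We use this notation in an eigenbasis of $X_s$, whose spectrum is almost surely simple. Then \eqref{eq:dissip} gives
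\begin{equation}\label{eq:dirichlet}
\mathcal A'(s)\le-\EE\,\mathcal E,\qquad\mathcal E=\frac1{N^2}\sum_{i\ne j}\Big(\frac{\xi_i-\xi_j}{\lambda_i-\lambda_j}\Big)^2.
\end{equation}

\emph{Step 2: comparison of $\mathcal A$ and $\mathcal E$.} Let $\mathcal G$ be an $r$-dense subset of $[-e_s,e_s]$ with $O(1/r)$ points. Outside an event of probability $\tO(N^{-2})$, the matrix $X_s$ satisfies the bound (b) of Lemma \ref{lem:spec}, and the bound (a) for all $x\in\mathcal G$. Suppose that this is the case.

Given $i$, choose $x\in\mathcal G$ with $|\lambda_i-x|\le2r$, and set $\pi_j=r/((\lambda_j-x)^2+r^2)$. Then $\sum_j\pi_j\ge cN\sqrt r$ and $\pi_j\le5r/(\lambda_i-\lambda_j)^2$. The weighted mean $\xi(x)=\sum_j\pi_j\xi_j/\sum_j\pi_j$ therefore satisfies
$$(\xi_i-\xi(x))^2\le\frac{C\sqrt r}N\sum_{j\ne i}\Big(\frac{\xi_i-\xi_j}{\lambda_i-\lambda_j}\Big)^2,\qquad|\xi(x)|\le\frac C{\sqrt r}\big|\tr\big(\Xi_s(X_s)(X_s-x-ir)^{-1}\big)\big|.$$
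The last trace is the conditional expectation of $\tr(Y(X_s-x-ir)^{-1})$ given $X_s$. By Lemma \ref{lem:spec}(c), its second moment is $\tO(N^{-2})$.

We average over $i$, bound $\xi(x)^2$ by its sum over $\mathcal G$, and use the boundedness of $\Xi_s$ on the exceptional event. Together with \eqref{eq:dirichlet}, this gives
$$\mathcal A(s)\le C\sqrt r\,\EE\,\mathcal E+\tO(N^{-2})\le-C\sqrt r\,\mathcal A'(s)+\tO(N^{-2}),\qquad\tau\le s\le2\tau.$$
Since $r^{-1/2}=(\log N)^{3/2}$, Gronwall's lemma yields $\mathcal A(2\tau)=\tO(N^{-2})$, uniformly in $\theta$.

\emph{Step 3: conclusion.} Let $\Psi:\cH_N\to[0,1]$ be measurable, and set $\Psi_\tau(M)=\EE\Psi(M+W_\tau)$. Differentiating the Gaussian density gives $\|\nabla\Psi_\tau\|_{HS}\le\sqrt{N/\tau}$. Therefore
$$\Big|\frac d{d\theta}\mathbb P_\theta(\Psi)\Big|=\big|\EE\langle\nabla\Psi_\tau(X_{2\tau}),Y\rangle\big|=\big|\EE\langle\nabla\Psi_\tau(X_{2\tau}),\Xi_{2\tau}(X_{2\tau})\rangle\big|\le N\sqrt{\mathcal A(2\tau)/\tau}=\tO(1).$$
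Integrating over $\theta\in[0,\theta_0]$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use Le Cam's two-point argument. Suppose that the target is constant under each of two priors, that its two values are at distance $d$, and that the two laws of $H$ are at total variation distance at most $1/2$. Then every estimator errs by at least $d/2$ with probability at least $1/4$ under one of the priors. Its maximal risk is thus at least $d^2/16$.

For $A=W_{\sigma^2}$, let $B$ have $\lfloor N/2\rfloor$ eigenvalues equal to $\sigma$, as many equal to $-\sigma$, and a zero eigenvalue if $N$ is odd. Compare $B$ with $(1-1/N)B$. The two Gaussian laws of $H$ have means at most one standard deviation apart, and $d\ge c/N$. This proves the last assertion, and also the first one when $\eta\ge\sqrt2\sigma$.

For $\eta<\sqrt2\sigma$, take as priors the laws of $VB_0V^*$ and $VB_{\theta_0}V^*$. By Lemma \ref{lem:signal} and Proposition \ref{prop:tv}, the maximal risk is at least $cN^{-2\alpha-6\eps}$. Since $\eps$ can be taken arbitrarily small, the theorem follows.
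\end{proof}

\appendix
\section{Harmonic measure and half-plane capacity}\label{app}

By scaling we assume that $\sigma^2=1/2$. We call \emph{cap} a Jordan domain $D\subset\CC^+$ bounded by a real interval and by an arc $\gamma$ of $\CC^+$ joining its endpoints. There is a conformal map $\Phi:\CC^+\to\CC^+\setminus\overline D$ whose expansion at infinity has real coefficients and reads
$$\Phi(\zeta)=\zeta-t/\zeta+O(\zeta^{-2}).$$
The number $t$ is the half-plane capacity of $D$.

\subsection{The extremal domain}
Let $0<k<1$, and write $E=E(k)$ and $\Lambda=K(k')-E(k')$. On $\CC^+\setminus(0,ik]$, define $Z$ by
$$Z'(z)=\sqrt{\frac{z^2-k'^2}{z^2+k^2}},\qquad Z'(\infty)=1,\qquad Z(k')=E.$$
The substitutions $z=ik\cos\vartheta$ and $z=k'\cos\vartheta$ show that the integrals of $|Z'|$ along $[0,ik]$ and $[0,k']$ are $E$ and $\Lambda$. On the first quadrant, $Z$ is a Schwarz--Christoffel map in the variable $z^2$. It sends $ik$, $0$, $k'$ to the vertices $-i\Lambda$, $E-i\Lambda$, $E$, with angles $\pi/2$, $\pi/2$, $3\pi/2$. By reflection, $Z$ maps $\CC^+\setminus(0,ik]$ conformally onto
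$$\CC^+\cup\big((-E,E)\times(-\Lambda,0]\big),$$
and $Z(z)=z+1/(2z)+O(z^{-3})$ at infinity.

We measure lengths and areas in $\CC^+$ with the metric $|Z'||dz|$. The function $|\Re Z|$ extends continuously to $\CC^+\cup\RR$, and its variation along a curve is at most the length of the curve. It vanishes on the ray $\mathcal I=[ik,i\infty)$ and is at least $E$ on $\RR$.

We need a second Schwarz--Christoffel map. Let $\Sigma=\{0<\Im\zeta<\pi\}$ and $0<h<1$, and set
$$K_1(h)=K(\cos(\pi h/2)),\qquad K_2(h)=K(\sin(\pi h/2)).$$
In the variable $\cosh\zeta$, one sees that a primitive of $(2\cosh\zeta-2\cos\pi h)^{-1/2}$ maps the right half of $\Sigma$ onto a rectangle, with corners at the images of $0$, $\infty$, $i\pi$, $i\pi h$. Since $\int_0^\infty(\cosh^2x-\lambda^2)^{-1/2}dx=K(\lambda)$, the images of $[0,\infty)$ and of $i\pi+[0,\infty)$ have lengths $K_1(h)$ and $K_2(h)$. By reflection, $\Sigma\setminus(0,i\pi h]$ is conformally a rectangle of width $2K_2(h)$ and height $K_1(h)$, whose vertical sides correspond to the two real half-lines.

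\begin{proof}[Proof of Proposition \ref{prop:extremal}]
Take $k=\eta$, and let $F$ be the restriction of $Z^{-1}$ to $\CC^+$. It maps $\CC^+$ onto the complement of the closure of a symmetric cap $D_*\ni ik$ with base $[-k',k']$. Let $\Omega$ be the union of $D_*$, its mirror image in $\RR$, and $(-k',k')$.

Since $F(\zeta)=\zeta-1/(2\zeta)+O(\zeta^{-3})$, we have $F=F_{\nu_0}$ for a symmetric probability measure $\nu_0$ of variance $1/2$. The function $F$ extends continuously to $\RR$, without zeros. It is real outside $(-E,E)$, and larger than $k'$ on $(E,\infty)$. On $(-E,E)$ its imaginary part is positive, and it is of order $(E-|x|)^{2/3}$ because $Z-E$ vanishes to order $3/2$ at $k'$. The density of $\nu_0$ is $\Im F/(\pi|F|^2)$. This proves (1) and (2), with $e_0=E$ and $a=k'$.

Let $h$ be the harmonic measure in (3). Map $D_*$ conformally onto $\Sigma$, sending the base to $\RR$ and $ik$ to $i\pi h$. This map respects the symmetry, so it identifies the right halves of the two domains, with their four corners. Comparing the two rectangles gives $K_1(h)/K_2(h)=\Lambda/E$, which is \eqref{eq:alpha}.
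\end{proof}

\subsection{The extremal inequality}

\begin{lemma}\label{lem:cap}
Let $D\ni i\eta$ be a cap of capacity $t\le1/2$. Then $\eta<1$, and the harmonic measure $h$ of $\gamma$ in $D$, seen from $i\eta$, is at least $\alpha(\sqrt2\eta)$.
\end{lemma}

\begin{proof}
The half-plane capacity is at least half the square of the height \cite[Lemma 1]{LLN}, so $\eta<1$. Take $k=\eta$. We bound the area of $D$ from both sides.

Map $\Sigma$ conformally onto $D$, sending $\RR$ to the base and $i\pi h$ to $ik$. The horizontal segments of the rectangle associated with $\Sigma\setminus(0,i\pi h]$ become arcs of $D$ which have both endpoints on $\RR$ and enclose $ik$. Each of them meets $\mathcal I$, and so has length at least $2E$. The Cauchy--Schwarz inequality on each segment gives
\begin{equation}\label{eq:inner}
\operatorname{area}(D)\ge\frac{(2E)^2}{2K_2(h)}\,K_1(h).
\end{equation}

For the upper bound, let $Q_T=\{\zeta\in\CC^+:|\zeta|<T\}$ with $T\to\infty$. Near infinity,
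$$Z(\Phi(\zeta))=\zeta+(\tfrac12-t)/\zeta+O(\zeta^{-2}).$$
For $y>0$, the ray $\mathcal I$ starts outside $\Phi(\CC_y)$ and ends inside it, so it meets the curve $\Phi(\RR+iy)$. For large $T$, this cannot happen at a point $\Phi(\zeta)$ with $|\zeta|\ge T$ and $|\Re\zeta|\ge1$. Hence, for $0<y<\sqrt{T^2-1}$, the image of the chord $Q_T\cap(\RR+iy)$ meets $\mathcal I$. Its length is then at least the sum of the values of $|\Re Z|$ at its endpoints, which is
$$2\sqrt{T^2-y^2}\,\big(1+(\tfrac12-t)T^{-2}\big)+O(T^{-2}).$$
Integrating in $y$ gives
$$\iint_{Q_T}|Z'(\Phi)||\Phi'|\ge\frac\pi2T^2+\frac\pi2\Big(\frac12-t\Big)+o(1).$$
By the inequality $x^2\ge2x-1$, it follows that
$$\operatorname{area}(\Phi(Q_T))\ge\frac\pi2T^2+\pi\Big(\frac12-t\Big)+o(1).$$

On the other hand, $\overline D\cup\Phi(Q_T)$ is the part of the half-plane lying below the image of the semicircle $|\zeta|=T$. Up to a null set, its image under $Z$ consists of the rectangle, of area $2E\Lambda$, and of the region between $\RR$ and the curve $Z(\Phi(Te^{i\vartheta}))$. By the expansion above, this region has Euclidean area $\pi T^2/2+o(1)$. Subtracting, we obtain
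$$\operatorname{area}(D)\le2E\Lambda-\pi(\tfrac12-t)\le2E\Lambda.$$
With \eqref{eq:inner} this gives $K_1(h)/K_2(h)\le\Lambda/E$. Since $K_1/K_2$ is decreasing, $h\ge\alpha(\sqrt2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
After a real translation we may assume that $x=0$. We may also assume that $|g(i\eta)|>\sup|g\circ\omega|$, since the result is trivial otherwise. Choose $\eps$ strictly between these two numbers. Excluding countably many values of $\eps$, the compact level set $\{|g|=\eps\}$ in $\CC^+\cup\RR$ is smooth and transversal to $\RR$. It is then a finite disjoint union of closed curves and of arcs with endpoints on $\RR$.

A transversal path from $i\eta$ to infinity crosses this set an odd number of times, so one of its components separates $i\eta$ from infinity. By the maximum principle, this component is not a closed curve. It is therefore the arc $\gamma$ of a cap $D\ni i\eta$.

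The set $\omega(\CC^+)$ is connected, unbounded and disjoint from $\gamma$, so it lies in $\CC^+\setminus\overline D$. Thus $\Phi^{-1}\circ\omega$ is an analytic self-map of $\CC^+$, and $\Phi^{-1}(\omega(iy))/(iy)\to1$. Its Nevanlinna representation and the hypothesis on $\omega$ give
$$y\le\Im\Phi^{-1}(\omega(iy))\le y+(\tfrac12-t)/y+O(y^{-2}),$$
so $t\le1/2$. If $\eta\ge1$, this contradicts Lemma \ref{lem:cap}, and the theorem is proved in that case. If $\eta<1$, the two-constants theorem in $D$ and Lemma \ref{lem:cap} give
$$|g(i\eta)|\le\eps^h(\sup|g|)^{1-h}\le\eps^{\alpha(\sqrt2\eta)}(\sup|g|)^{1-\alpha(\sqrt2\eta)}.$$
Letting $\eps$ decrease to $\sup|g\circ\omega|$ concludes the proof.
\end{proof}

\begin{thebibliography}{GWSV11}

\bibitem[AT07]{AT}
R.~J. Adler and J.~E. Taylor.
\newblock {\em Random fields and geometry}. Springer, New York, 2007.

\bibitem[Ahl73]{Ahl}
L.~V. Ahlfors.
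\newblock {\em Conformal invariants: topics in geometric function theory}. McGraw-Hill, New York, 1973.

\bibitem[ATV20]{ATV}
O.~Arizmendi, P.~Tarrago, and C.~Vargas.
\newblock Subordination methods for free deconvolution.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2565--2594, 2020.

\bibitem[BB07]{BB}
S.~T. Belinschi and H.~Bercovici.
\newblock A new approach to subordination results in free probability.
\newblock {\em J. Anal. Math.}, 101:357--365, 2007.

\bibitem[BV93]{BV}
H.~Bercovici and D.~Voiculescu.
\newblock Free convolution of measures with unbounded support.
\newblock {\em Indiana Univ. Math. J.}, 42(3):733--773, 1993.

\bibitem[Bia97]{Bia}
P.~Biane.
\newblock On the free convolution with a semi-circular distribution.
\newblock {\em Indiana Univ. Math. J.}, 46(3):705--718, 1997.

\bibitem[BEYY16]{BEYY}
P.~Bourgade, L.~Erd\H{o}s, H.-T. Yau, and J.~Yin.
\newblock Fixed energy universality for generalized Wigner matrices.
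\newblock {\em Comm. Pure Appl. Math.}, 69(10):1815--1881, 2016.

\bibitem[BY17]{BY}
P.~Bourgade and H.-T. Yau.
\newblock The eigenvector moment flow and local quantum unique ergodicity.
\newblock {\em Comm. Math. Phys.}, 350(1):231--278, 2017.

\bibitem[CGKV23]{CGKV}
R.~Chhaibi, F.~Gamboa, S.~Kammoun, and M.~Velasco.
\newblock Estimation of large covariance matrices via free deconvolution: computational and statistical aspects.
\newblock arXiv:2305.05646, 2023.

\bibitem[Dei25]{Dei}
B.~Deitmar.
\newblock Estimation of population linear spectral statistics by Marchenko--Pastur inversion.
\newblock arXiv:2504.03390, 2025.

\bibitem[EK08]{EK}
N.~El~Karoui.
\newblock Spectrum estimation for large dimensional covariance matrices using random matrix theory.
\newblock {\em Ann. Statist.}, 36(6):2757--2790, 2008.

\bibitem[GWSV11]{GWSV}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u.
\newblock Estimation in Gaussian noise: properties of the minimum mean-square error.
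\newblock {\em IEEE Trans. Inform. Theory}, 57(4):2371--2385, 2011.

\bibitem[Kar15]{Kar}
V.~Kargin.
\newblock Subordination for the sum of two random matrices.
\newblock {\em Ann. Probab.}, 43(4):2119--2150, 2015.

\bibitem[LLN09]{LLN}
S.~Lalley, G.~Lawler, and H.~Narayanan.
\newblock A geometric interpretation of half-plane capacity.
\newblock arXiv:0909.0488, 2009.

\bibitem[LW15]{LW}
O.~Ledoit and M.~Wolf.
\newblock Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions.
\newblock {\em J. Multivariate Anal.}, 139:360--384, 2015.

\bibitem[MNPRT20]{Mai}
M.~Ma\"ida, T.~D. Nguyen, T.~M. Pham~Ngoc, V.~Rivoirard, and V.~C. Tran.
\newblock Statistical deconvolution of the free Fokker--Planck equation at fixed time.
\newblock arXiv:2006.11899, 2020.

\bibitem[MS17]{MS}
J.~A. Mingo and R.~Speicher.
\newblock {\em Free probability and random matrices}. Springer, New York, 2017.

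\bibitem[PV00]{PV}
L.~Pastur and V.~Vasilchuk.
\newblock On the law of addition of random matrices.
\newblock {\em Comm. Math. Phys.}, 214(2):249--286, 2000.

\bibitem[Tar20]{Tar}
P.~Tarrago.
\newblock Spectral deconvolution of unitarily invariant matrix models.
\newblock arXiv:2006.09356, 2020.

\bibitem[Tar23]{Tar2}
P.~Tarrago.
\newblock Spectral deconvolution of matrix models: the additive case.
\newblock {\em Inf. Inference}, 12, 2023.

\end{thebibliography}

\end{document}
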